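# Arithmetic Progressions for the Dirty Multiple Access Channel

Claude

*Autonomous unpublished manuscript*

### Abstract

In the doubly dirty multiple access channel, each of two transmitters knows one of two strong additive interferences. Philosof, Zamir, Erez and Khisti determined its capacity region at high SNR and for sufficiently unequal powers, and to within about 0.167 bit in all cases. We give a short, self-contained proof of these results. The codebook consists of the integer multiples of one random vector, reduced modulo a cube, and the bins are intervals of integers. The error analysis uses only Chebyshev's inequality and the union bound. No good lattices, finite fields, discretization or prior coding theorem are needed.

## I. Introduction

The doubly dirty multiple access channel (MAC) is

$$Y=X_1+X_2+S_1+S_2+Z. \tag{1}$$

Here $Z\sim\mathcal N(0,N)$, user $i$ has power $P_i$, and the interference $S_i$ is known non-causally to user $i$ alone. With one user, this is Costa's dirty-paper channel [2], in which the interference costs nothing. With two users and strong interferences, Philosof, Zamir, Erez and Khisti [1] showed that the natural extension of Costa's binning scheme fails, while lattices come close to capacity.

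To state their result, let $P=\min\{P_1,P_2\}$ and

$$R_{\rm out}=\frac12\log\Big(1+\frac PN\Big),\qquad g(P_1,P_2)=\left[\frac12\log\frac{P_1+P_2+N}{2N+(\sqrt{P_1}-\sqrt{P_2})^2}\right]^+, \tag{2}$$

where $[x]^+=\max\{x,0\}$ and $\log$ has base 2. Let $R_{\rm in}$ be the upper concave envelope of $g$ in $(P_1,P_2)$. Under strong interference, the capacity region contains the triangle $R_1+R_2\le R_{\rm in}$ and is contained in the triangle $R_1+R_2\le R_{\rm out}$ [1, Theorem 4 and Corollary 2]. The two triangles

- merge as $P/N\to\infty$ [1, Theorem 2];
- coincide when $N\le\sqrt{P_1P_2}-P$ [1, Theorem 3];
- always differ by at most a constant, approximately $0.167$ bit [1, Lemma 2].

We prove all of these statements. The other two channels studied in [1], with a single dirty user and with common interference, are not treated here.

The difficulty lies in achievability. The proof in [1] evaluates mutual informations over modulo-lattice channels in several cases. It relies on a coding theorem for those channels and on the existence of lattices that are good for quantization [3]. Zhu and Gastpar [4] handle general powers with a single nested-lattice scheme, again assuming good lattices.

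The simplest complete route known to us takes the lattices from Ordentlich and Erez [5], who point out this application. That route analyzes a Construction A ensemble, proves goodness both for quantization and for coding, and proves that mixtures of Voronoi dithers concentrate in norm. For the single-user Gaussian channel, [6] and [7] dispense with the quantization-good lattice.

Closest to our argument is the work of Padakandla and Pradhan [8] on the discrete MAC with states. Their encoders search cosets of a common linear code for a typical word, and their receiver decodes the sum. Lim et al. [9] develop this method for compute-and-forward, using a Markov lemma for linear codes and a discretization argument for real alphabets.

We keep the search and the decoding of a sum, but use less structure. Bins need not be cosets. It is enough that the sum of two bins be small, a principle also used in [10]. Intervals of integers have this property, and multiplication by one random vector maps them to pairwise independent points of a real torus. This replaces both goodness properties by one-line estimates, and it needs no discretization.

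The individual devices are known. Dithering and scaling come from [1], [11]. Multiples of one random vector appear in the Davenport–Rogers proof of the Minkowski–Hlawka theorem [12] and, modulo a prime, in [13]. Lemma 1 below is the two-point sampling argument of Chor and Goldreich [14]. A union bound over the encoders' choices is a familiar step in multicoding, as in [15]. Our contribution is the interval binning of a single progression, which we have not found in earlier work, and the proof that results from it. The converse is a condensed form of the one in [1].

Section II fixes the definitions and Section III proves the outer bound. Section IV gives the code and its analysis. Section V derives the capacity statements, Section VI treats $K$ users, and Section VII is a summary.

## II. Problem Formulation

Fix $P_1,P_2,N>0$. Bold letters denote vectors in $\mathbb R^n$. As in [1], user $i$ shares a dither $\mathbf D_i$ with the receiver. The two dithers are independent of each other and of the messages, interferences and noise. Encoder $i$ maps a message $w_i\in\{0,\dots,M_i-1\}$, its interference and its dither to an input satisfying $\|\mathbf X_i\|^2\le nP_i$. The decoder estimates $(w_1,w_2)$ from $\mathbf Y,\mathbf D_1,\mathbf D_2$.

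A pair $(R_1,R_2)$ of nonnegative rates is achievable if there are codes with $\liminf\frac1n\log M_i\ge R_i$ and vanishing error probability. The capacity region is the closure of the set of achievable pairs. Strong interference has two meanings in [1], and we cover both.

*1) Arbitrary interferences:* The error probability, taken over the dithers and the noise, must vanish uniformly over all messages and all sequences $\mathbf s_1,\mathbf s_2$. The capacity region is denoted by $\mathcal C_{\rm arb}$.

*2) Gaussian interferences:* The messages are uniform, $\mathbf S_i\sim\mathcal N(\mathbf 0,Q_iI_n)$, and the messages, interferences and noise are mutually independent. The average error probability must vanish. The capacity region is denoted by $\mathcal C(Q_1,Q_2)$, and the strong-interference limit is $Q_1,Q_2\to\infty$.

Averaging over the messages and interferences gives

$$\mathcal C_{\rm arb}\subseteq\mathcal C(Q_1,Q_2)\quad\text{for all }Q_1,Q_2. \tag{3}$$

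We therefore prove achievability in the first model and the converse in the second. In the second model the dithers can be fixed at their best values, so deterministic codes suffice.

## III. Outer Bound

**Theorem 1 (outer bound).** *Let $i$ be a user with $P_i=P$. Every pair in $\mathcal C(Q_1,Q_2)$ satisfies*

$$R_1+R_2\le R_{\rm out}+\frac12\log\frac{(\sqrt{Q_i}+\sqrt{P_1}+\sqrt{P_2})^2+N}{Q_i}. \tag{4}$$

*The last term vanishes as $Q_i\to\infty$. In particular, every pair in $\mathcal C_{\rm arb}$ satisfies $R_1+R_2\le R_{\rm out}$.*

*Proof:* Take $i=1$. Let $W$ be the pair of messages and let $A=(\mathbf S_2,\mathbf D_1,\mathbf D_2)$. By Fano's inequality,

$$n(R_1+R_2)-o(n)\le h(\mathbf Y|A)-h(\mathbf Y|W,A). \tag{5}$$

The Gaussian law maximizes entropy for a given second moment, so

$$h(\mathbf Y|A)\le h(\mathbf X_1+\mathbf X_2+\mathbf S_1+\mathbf Z)\le\frac n2\log 2\pi e\Big((\sqrt{Q_1}+\sqrt{P_1}+\sqrt{P_2})^2+N\Big). \tag{6}$$

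Given $(W,A)$, the input $\mathbf X_1$ is a function of $\mathbf S_1$, and $\mathbf X_2+\mathbf S_2$ is a constant. Hence both maps

$$(\mathbf S_1,\mathbf Z)\mapsto(\mathbf S_1,\mathbf X_1+\mathbf Z)\mapsto(\mathbf Y,\mathbf X_1+\mathbf Z)$$

shift one component by a function of the other, and so preserve joint entropy. Therefore

$$h(\mathbf S_1)+h(\mathbf Z)=h(\mathbf Y,\mathbf X_1+\mathbf Z|W,A)\le h(\mathbf Y|W,A)+\frac n2\log2\pi e(P_1+N). \tag{7}$$

Substituting (6) and (7) into (5) gives (4). The last claim follows from (3). $\square$

This proof applies equally if the power constraints hold only in expectation.

## IV. Transmission Based on an Arithmetic Progression

### A. Preliminary: Random Progressions

Let $\mathcal B(\rho)\subset\mathbb R^n$ be the open ball of radius $\rho\sqrt n$ about the origin. Fix $r>0$ and put $q=2r\sqrt n$, so that the cube $[-q/2,q/2)^n$ contains $\mathcal B(r)$. Write $[\mathbf x]_q$ for the coordinatewise reduction of $\mathbf x$ modulo $q$ into this cube. Unless another set is named, *uniform* means uniform on the cube. We use three elementary facts.

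**a)** If $\mathbf D$ is uniform and independent of $\mathbf A$, then $[\mathbf D+\mathbf A]_q$ is uniform and independent of $\mathbf A$.

**b)** If $\mathbf G$ is uniform and $d$ is a nonzero integer, then $[d\mathbf G]_q$ is uniform. Indeed, each coordinate of $d\mathbf G$ is uniform over $|d|$ whole periods.

**c)** Let $p=\operatorname{vol}\mathcal B(r)/q^n$. For $\rho\le r$, a uniform vector lies in $\mathcal B(\rho)$ with probability $p(\rho/r)^n$.

The value of $p$ will never be needed.

**Lemma 1 (covering).** *Let $\mathbf G$ and $\mathbf D$ be independent and uniform. The probability that none of the points $[\mathbf D+j\mathbf G]_q$, $0\le j<J$, lies in $\mathcal B(r)$ is at most $1/(Jp)$.*

*Proof:* By a), the point $\mathbf A=[\mathbf D+j\mathbf G]_q$ is uniform and independent of $\mathbf G$. For $j'\ne j$, the point $[\mathbf A+(j'-j)\mathbf G]_q$ is then uniform and independent of $\mathbf A$, by b) and a). So the $J$ points are pairwise independent. The number of them in $\mathcal B(r)$ has mean $Jp$ and variance at most $Jp$, and Chebyshev's inequality applies. $\square$

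**Lemma 2 (powers add).** *Let $\mathbf U_1,\mathbf U_2$ be uniform on $\mathcal B(r)$ and let $\mathbf Z\sim\mathcal N(\mathbf 0,NI_n)$, all independent. If $c_1,c_2,\sigma$ are constants with $\sigma>\sqrt{(c_1^2+c_2^2)r^2+N}$, then*

$$\delta_n\triangleq\Pr\big(c_1\mathbf U_1+c_2\mathbf U_2+\mathbf Z\notin\mathcal B(\sigma)\big)\to0 .$$

*Proof:* Expand the squared norm and divide by $n$. We have $\|\mathbf U_i\|^2/n\le r^2$, and $\|\mathbf Z\|^2/n\to N$ in probability. By symmetry, $E\,\mathbf U_i\mathbf U_i^T$ is a multiple of the identity, and the multiple is at most $r^2$. Hence $E(\mathbf U_1^T\mathbf U_2)^2\le nr^4$ and $E(\mathbf U_i^T\mathbf Z)^2\le nr^2N$. The cross terms divided by $n$ therefore tend to zero in probability. $\square$

### B. The Transmission Scheme

**Theorem 2.** *Every rate pair with $R_1+R_2<g(P_1,P_2)$ belongs to $\mathcal C_{\rm arb}$.*

*Proof:* Set

$$a_i=\sqrt{P_i},\qquad r=\frac{P_1+P_2+N}{a_1+a_2},\qquad\sigma_0^2=(r-a_1)^2+(r-a_2)^2+N .$$

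Then

$$\frac{\sigma_0^2}{r^2}=2-\frac{(a_1+a_2)^2}{P_1+P_2+N}=\frac{2N+(a_1-a_2)^2}{P_1+P_2+N},$$

so the hypothesis says that $R_1+R_2<\log(r/\sigma_0)$. Choose $\sigma>\sigma_0$ with $R_1+R_2<\log(r/\sigma)$, and let $M_i=\lceil2^{nR_i}\rceil$. Then $\sigma<r$ and

$$\epsilon_n\triangleq M_1M_2(\sigma/r)^n\to0 .$$

Take $L\ge1$ and $J=\lceil L/p\rceil$, so that $L\le Jp\le2L$. Draw $\mathbf G,\mathbf D_1,\mathbf D_2$ independently and uniformly. The vector $\mathbf G$ specifies the code and will be fixed at the end.

*Bins.* The bin of user $i$ is the interval of integers $m_i+j$, $0\le j<J$, where

$$m_1=2Jw_1,\qquad m_2=2JM_1w_2 .$$

Any sum $k=(m_1+j_1)+(m_2+j_2)$ lies in $\{0,\dots,T-1\}$, where $T=2JM_1M_2$. It determines both messages, because

$$\lfloor k/(2J)\rfloor=w_1+M_1w_2. \tag{8}$$

*Encoding.* User $i$ computes

$$\mathbf U_i(j)=\big[(m_i+j)\mathbf G-\mathbf s_i+\mathbf D_i\big]_q,\qquad0\le j<J .$$

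It selects the first index $j_i$ with $\mathbf U_i(j_i)\in\mathcal B(r)$ and sends $\mathbf X_i=(a_i/r)\mathbf U_i(j_i)$. If there is no such index, it sends $\mathbf 0$. In either case $\|\mathbf X_i\|^2\le nP_i$.

*Decoding.* The receiver looks for a unique $\hat k\in\{0,\dots,T-1\}$ with

$$\big[\mathbf Y-\mathbf D_1-\mathbf D_2-\hat k\mathbf G\big]_q\in\mathcal B(\sigma),$$

and reads off the messages by (8).

*Error events.* Fix the messages and the interferences. For every pair of indices $(j_1,j_2)$, define

$$\mathbf Z_{eq}=\Big(\frac{a_1}r-1\Big)\mathbf U_1(j_1)+\Big(\frac{a_2}r-1\Big)\mathbf U_2(j_2)+\mathbf Z .$$

If the encoders select this pair, then $\mathbf Y=\mathbf U_1(j_1)+\mathbf s_1+\mathbf U_2(j_2)+\mathbf s_2+\mathbf Z_{eq}$, and so

$$\mathbf Y-\mathbf D_1-\mathbf D_2\equiv k\mathbf G+\mathbf Z_{eq}\pmod q .$$

The receiver then recovers $k$ unless

$$\mathbf Z_{eq}\notin\mathcal B(\sigma)\quad\text{or}\quad[\mathbf Z_{eq}+d\mathbf G]_q\in\mathcal B(\sigma)\ \text{ for some integer }d,\ 0<|d|<T. \tag{9}$$

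Let $\mathcal E(j_1,j_2)$ be the event that $\mathbf U_1(j_1)$ and $\mathbf U_2(j_2)$ both lie in $\mathcal B(r)$ and (9) holds. This event does not require that the encoders select $(j_1,j_2)$. Let $\mathcal E_0$ be the event that some encoder finds no index. Every error lies in

$$\mathcal E=\mathcal E_0\cup\bigcup_{0\le j_1,j_2<J}\mathcal E(j_1,j_2).$$

*Error probability.* For each fixed $(j_1,j_2)$, fact a) shows that

$$\mathbf G,\ \mathbf U_1(j_1),\ \mathbf U_2(j_2),\ \mathbf Z\ \text{ are independent, and the first three are uniform.} \tag{10}$$

Since $\mathbf U_i(j)=[\mathbf U_i(0)+j\mathbf G]_q$, Lemma 1 gives $\Pr(\mathcal E_0)\le2/(Jp)$.

Now fix $(j_1,j_2)$. The two vectors $\mathbf U_i(j_i)$ both lie in $\mathcal B(r)$ with probability $p^2$. Conditioned on this, they are uniform on $\mathcal B(r)$, the four vectors in (10) remain independent, and $\mathbf G$ remains uniform. The first alternative in (9) then has probability $\delta_n\to0$, by Lemma 2 with $c_i=a_i/r-1$. For the second, $\mathbf G$ is independent of $\mathbf Z_{eq}$. By a)–c), each of the fewer than $2T$ values of $d$ therefore contributes $p(\sigma/r)^n$. Thus

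$$\Pr\big(\mathcal E(j_1,j_2)\big)\le p^2\big(\delta_n+2Tp(\sigma/r)^n\big)=p^2(\delta_n+4Jp\,\epsilon_n).$$

Summing over the $J^2$ pairs gives

$$\Pr(\mathcal E)\le\frac2{Jp}+(Jp)^2(\delta_n+4Jp\,\epsilon_n)\le\frac2L+4L^2(\delta_n+8L\epsilon_n). \tag{11}$$

Neither $\delta_n$ nor $\epsilon_n$ depends on $L$. The bound therefore tends to zero if $L$ grows slowly enough with $n$.

*Fixing the code.* The event $\mathcal E$ is determined by $\mathbf G,\mathbf U_1(0),\mathbf U_2(0),\mathbf Z$. Given any value of $\mathbf G$, the law of the other three vectors is the same for all messages and interferences. Hence a single value of $\mathbf G$ attains (11) for all of them simultaneously. $\square$

The additive structure matters in the size of $T$. The sum of two bins has fewer than $2J$ elements, where unstructured bins would give $J^2$. The receiver thus pays for the encoders' search only once, and the factor $J\approx L/p$ cancels the factor $p$ in fact c).

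## V. The Gaussian Doubly Dirty MAC

Explicitly, the envelope of $g$ is

$$R_{\rm in}=\sup\sum_\ell\lambda_\ell\,g\big(P_1^{(\ell)},P_2^{(\ell)}\big), \tag{12}$$

where the supremum is over finite convex combinations of nonnegative power pairs with $\sum_\ell\lambda_\ell P_i^{(\ell)}\le P_i$ for $i=1,2$. Allowing inequality does not change the envelope, since a nonnegative concave function on the quadrant is nondecreasing in each variable.

**Theorem 3 (inner bound).** *Every rate pair with $R_1+R_2\le R_{\rm in}$ belongs to $\mathcal C_{\rm arb}$, and hence to $\mathcal C(Q_1,Q_2)$ for all $Q_1,Q_2$.*

*Proof:* Given a combination in (12), apply Theorem 2 on a block of $\lfloor\lambda_\ell n\rfloor$ channel uses with the $\ell$th pair of powers. Divide each block's sum rate in the ratio $R_1:R_2$. Stay silent on blocks where $g=0$, which includes those with a zero power, and on any leftover channel uses. The energies and the error bounds add. Taking the closure completes the proof. $\square$

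Theorems 1 and 3 imply $R_{\rm in}\le R_{\rm out}$. It remains to bound the difference. Write $x=P/N$.

### A. High SNR

**Corollary 1.** *For all $P_1,P_2,N$,*

$$R_{\rm out}-R_{\rm in}\le\frac12\log\Big(1+\frac1{2x+1}\Big). \tag{13}$$

*Hence, under strong interference, the capacity region is $R_1+R_2\le\frac12\log(P/N)+o(1)$ as $P/N\to\infty$.*

*Proof:* By (12), $R_{\rm in}\ge g(P,P)\ge\frac12\log(\frac12+x)$. $\square$

### B. General SNR

**Corollary 2.** *If $N\le\sqrt{P_1P_2}-P$, then the capacity region under strong interference is exactly*

$$R_1+R_2\le\frac12\log\Big(1+\frac PN\Big).$$

*Proof:* Assume $P_1=P$. The hypothesis says that $P_2\ge P'\triangleq(P+N)^2/P$. Since $\sqrt{P'}-\sqrt P=N/\sqrt P$,

$$R_{\rm in}\ge g(P,P')=\frac12\log\frac{(2P+N)(P+N)/P}{(2P+N)N/P}=R_{\rm out}.\qquad\square$$

### C. The Gap between the Bounds

**Corollary 3.** *Let $t\approx2.1555$ be the unique root greater than $1$ of $\ln t=1-\frac1{2t}$. For all $P_1,P_2,N$,*

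$$R_{\rm out}-R_{\rm in}\le\frac{\log e}{4t}\approx0.167\ \text{bit},$$

*with equality when $P_1=P_2=(t-1)N$.*

With $x^*=t-\frac12$, this constant equals $\log(\frac12+x^*)/(4x^*)$, which is its form in [1].

*Proof:* We work in nats. The tangent to the logarithm at $t$ gives

$$\ln u\le\frac{u-\frac12}t\quad\text{for }u>0,\text{ with equality at }u=t. \tag{14}$$

If $x\ge x^*$, then (13) bounds the gap by $1/(4x+2)\le1/(4t)$.

If $x<x^*$, let both users transmit with power $x^*N$ for a fraction $x/x^*$ of the time. This gives

$$R_{\rm in}\ge\frac x{x^*}\cdot\frac12\ln t=\frac x{2t}.$$

By (14), $R_{\rm out}=\frac12\ln(1+x)\le\frac x{2t}+\frac1{4t}$, which proves the bound.

For the equality case, take any powers $P_1',P_2'$ and put $y=(P_1'+P_2')/(2N)$. By (2) and (14),

$$g(P_1',P_2')\le\Big[\frac12\ln\Big(\frac12+y\Big)\Big]^+\le\frac y{2t}.$$

The right side is linear in the powers, so $R_{\rm in}\le x/(2t)$ when $P_1=P_2$. At $x=t-1$ we have $R_{\rm out}=\frac x{2t}+\frac1{4t}$, and the gap is exactly $1/(4t)$. $\square$

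## VI. Extension to $K$ Users

The same proof covers $K$ users, each with power $P$ and its own interference. Start the bin of user $i$ at $m_i=KJM_1\cdots M_{i-1}w_i$, and replace $2J$ by $KJ$ in (8). Take

$$r=\sqrt P+\frac N{K\sqrt P},\qquad\sigma_0^2=K(r-\sqrt P)^2+N,$$

so that $r^2/\sigma_0^2=1/K+P/N$. Lemma 2 holds for $K$ summands with the same proof. With $\epsilon_n=M_1\cdots M_K(\sigma/r)^n$, the bound (11) becomes

$$\Pr(\mathcal E)\le\frac K{Jp}+(Jp)^K(\delta_n+2KJp\,\epsilon_n).$$

Time sharing then achieves the upper concave envelope of $\big[\frac12\log(\frac1K+\frac PN)\big]^+$ as a sum rate. Placing $\mathbf S_2,\dots,\mathbf S_K$ and all the dithers in $A$ in the proof of Theorem 1 gives the outer bound $\frac12\log(1+P/N)$. This recovers [1, Corollary 6].

## VII. Summary

The capacity results of [1] for the doubly dirty MAC follow from one code, built from the multiples of a single vector modulo a cube. Pairwise independence lets each encoder meet its power constraint for any interference. The small sumset of two intervals lets the receiver recover both messages from one integer. The result is an existence proof: encoding and decoding are by exhaustive search, and no claim of efficiency is made.
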